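\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rema}{Remark}
\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\calc}{\mathcal C}
\newcommand{\Jst}{J_{\mathsf{st}}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title{A Short Proof of the Schwarz Reflection Principle for $J$-Complex Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ivashkovich and Sukhov that a
$J$-holomorphic disc, continuous up to a boundary arc which it maps to a
totally real submanifold, extends across this arc when $J$ and the submanifold
are real analytic. The only elliptic estimate needed is the $L^p$ bound for the
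Cauchy-Green transform.\footnote{Key-words: $J$-holomorphic disc, totally real
boundary condition, analytic continuation, parameter trick.}
\end{abstract}

\section{Introduction}

\subsection{Reflection Principle}

Throughout, $\Delta\subset\cc$ is the unit disc and $\beta$ is a non-empty open
arc of $\partial\Delta$. Our subject is the main theorem of \cite{IS}.

\begin{thm}[Reflection Principle]\label{main}
Suppose that the almost complex manifold $(X,J)$ and the $J$-totally real
submanifold $W\subset X$ are real analytic. If a continuous map
$u:\Delta\cup\beta\to X$ is $J$-holomorphic in $\Delta$ and sends $\beta$ into
$W$, then it is the restriction of a real analytic $J$-holomorphic map defined
on a neighborhood of $\Delta\cup\beta$.
\end{thm}

The dimension of $W$ is arbitrary, and nothing is assumed about the derivatives
or the area of $u$ near $\beta$. For integrable $J$ this is the classical
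principle of H.~A.~Schwarz.

\subsection{Earlier Proofs}

S.~Ivashkovich and A.~Sukhov begin with the H\"older estimate of \cite{CGS}.
They improve it to smoothness up to $\beta$ by Schauder theory and a lift of
$J$ to the tangent bundle. Then they solve a non-linear Riemann-Hilbert problem
twice, in a Sobolev class and in a specially designed space of functions
holomorphic on the bidisc, and compare the solutions.

Once smoothness is known, one could instead appeal to the general theory of
analyticity for non-linear elliptic boundary problems; see C.~B.~Morrey
\cite{Mo}, and H.~Koch and N.~Nadirashvili \cite{KN}. For second order equations
in the plane there is also the method of H.~Lewy, developed by F.~M\"uller
\cite{Mu}. None of these results is used below.

\subsection{Proofs}

We slide the given disc along its own boundary. In the half-plane model, with a
cut-off function $\chi$, the maps $u(x+t\chi(x,y),y)$ satisfy the boundary
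condition automatically, and they solve an equation which is affine in $t$. So
they depend analytically on $t$, which means that $u$ is analytic in $x$. This
argument works already for $du\in L^4$. Hence boundary smoothness, H\"older and
trace spaces, spaces of analytic functions and estimates of higher derivatives
all drop out of the proof. Interior analyticity is obtained at the same time.

The steps, and the origins of the devices they use, are as follows.

\smallskip\noindent
1. In \S 3 we pass from continuity to $du\in L^4$. As in \cite{CGS}, we use the
strict plurisubharmonicity of the squared distance to a totally real manifold,
but from it we need only the local finiteness of a Riesz measure. The rest is
the Neumann series of Bojarski's theory of the Beltrami equation, see
\cite{AIM}, together with extension by reflection as in \cite{ISh}.

\smallskip\noindent
2. In \S 4 we carry out the sliding argument. It is an instance of the
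``parameter trick'' of K.~Masuda and S.~Angenent \cite{An}, in the localized
form of \cite{EPS}. For its use in proving tangential analyticity in elliptic
free boundary problems see, for example, \cite{FK}.

\smallskip\noindent
3. In \S 5 the Cauchy-Kovalevskaya theorem provides the extension. The scheme
``tangential analyticity, then Cauchy-Kovalevskaya'' appears in \cite{KN}. To
identify the extension with $u$ we use a weighted norm of M.~Nagumo and
W.~Walter \cite{Wa}.

\smallskip
Thus each device is known, and our contribution is the observation that these
few suffice for Theorem \ref{main}. The results of \cite{IS} on structures of
finite smoothness are not needed and are not discussed.

\section{Preliminaries}

We write $\zeta=x+iy$ and $\Delta^+=\Delta\cap\{y>0\}$. The Sobolev space of maps
which lie in $L^p$ together with their first derivatives is denoted by
$L^{1,p}$. A map $u$ is \emph{$J$-holomorphic} if it is of class $\calc^1$, or
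more generally of class $\calc^0\cap L^{1,q}_{loc}$ for some $q>1$, and almost
everywhere
\begin{equation}\label{CR}
u_y=J(u)u_x .
\end{equation}

\begin{rema}
This includes the usual class $\calc^0\cap L^{1,2}_{loc}$. The definition in
\cite{IS} also mentions $q=1$ in parentheses, but interior regularity is taken
there as known, so that the proof deals with maps smooth in $\Delta$. All such
maps are covered here. Interior regularity for $q=1$ is a separate matter, about
which we claim nothing.
\end{rema}

Let $n=\dim_\cc X$ and $a\in W$. Since $T_aW\cap J(T_aW)=\{0\}$, a real basis of
$T_aW$ can be completed to a complex basis of $(T_aX,J)$. So, flattening $W$ and
making a linear change, we get a real analytic chart with values in
$\cc^n=\rr^{2n}$ in which
\[
a=0,\qquad J(0)=\Jst,\qquad W\subset\rr^n .
\]
Here $\Jst$ is multiplication by $i$. The first two conditions can be arranged
at any point of $X$. We regard $J$ as a real $2n\times 2n$ matrix function. Its
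Taylor series converges near a closed polydisc $P$ centered at the origin of
the complexification $\cc^{2n}$ of $\rr^{2n}$. With
\[
D=\partial_y-\Jst\partial_x=-2i\dbar,\qquad A=J-\Jst,
\]
equation \eqref{CR} becomes $Du=A(u)u_x$.

To treat interior and boundary points together, let $\Omega$ be either $\Delta$
or $\Delta^+$. A map $\overline\Omega\to\cc^n$ is \emph{admissible} if it is
continuous and, in the case $\Omega=\Delta^+$, sends $[-1,1]$ into $\rr^n$. A
\emph{local solution} is an admissible map $u$ with values in the interior of
$P$ which is $J$-holomorphic in $\Omega$ and satisfies $u(0)=0$.

To \emph{rescale} $u$ means to replace it by $u(s\zeta)$ with small $s>0$. This
does not change $J$, and it makes $\norm{u}_{L^\infty}$ and
$\norm{A(u)}_{L^\infty}$ as small as we wish. If $du\in L^4$, it also makes
$\norm{du}_{L^4}$ small, the new value being
$s^{1/2}\norm{du}_{L^4(s\Omega)}$.

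We fix a real function $\chi\in\calc^\infty_0(\Delta)$ equal to $1$ for
$|\zeta|\le 1/2$.

\smallskip
Besides elementary properties of subharmonic and Sobolev functions, such as the
imbedding $L^{1,4}(\Omega)\subset\calc^0(\overline\Omega)$, we use three
textbook theorems.

\smallskip\noindent
\textbf{(CG)} The Cauchy-Green transform $T^{CG}$, that is, convolution with
$1/(\pi\zeta)$, is bounded from $L^p(\Delta)$ to $L^{1,p}(\Delta)$ for
$1<p<\infty$. One has $\dbar T^{CG}h=h$, and $T^{CG}\dbar v=v$ if
$v\in L^{1,p}(\Delta)$ has compact support. See \cite[Chapter 4]{AIM}.

\smallskip\noindent
\textbf{(IF)} Let $E$ be a Banach space and $G$ a real analytic map from a
neighborhood of $(0,0)\in\rr\times E$ to $E$. If $G(0,0)=0$ and
$\partial_hG(0,0)$ is invertible, then near $(0,0)$ the set $\{G(t,h)=0\}$ is
the graph of a convergent power series $h(t)=\sum_{k\ge1}h_kt^k$ with
$h_k\in E$. See \cite[\S 15]{De}.

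\smallskip\noindent
\textbf{(CK)} For a holomorphic germ $\gamma:(\cc,0)\to(\cc^{2n},0)$ the Cauchy
problem $V_y=J(V)V_t$, $V(t,0)=\gamma(t)$ has a unique solution holomorphic near
$0\in\cc^2$. Its Taylor coefficients are real if those of $\gamma$ are. See
\cite[Chapter 1]{Fo}.

\begin{prop}\label{T}
There is a linear operator $T$, independent of $p$ and bounded from
$L^p(\Omega,\cc^n)$ to $L^{1,p}(\Omega,\cc^n)$ for each $1<p<\infty$, such that
\begin{itemize}
\item[(i)] $DTh=h$;
\item[(ii)] $TDv=v$ for every admissible $v\in L^{1,p}(\Omega)$ vanishing near
$\partial\Delta$.
\end{itemize}
Here linearity is over $\rr$.
\end{prop}

\begin{proof}
For a map $v$ on $\Delta^+$ let $\tilde v$ be its extension to $\Delta$ by
$\tilde v(\bar\zeta)=\overline{v(\zeta)}$. If $\Omega=\Delta$, let
$\tilde v=v$. Put $Th=(T^{CG}\tilde k)|_\Omega$, where $k=ih/2$. Boundedness and
(i) follow from (CG). For $v$ as in (ii) the map $\tilde v$ is continuous across
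the real axis. Hence it belongs to $L^{1,p}(\Delta)$ and
$\dbar\tilde v=\widetilde{\dbar v}$. Its support is compact and $iDv/2=\dbar v$,
so (CG) gives (ii).
\end{proof}

\section{Boundary Regularity in Sobolev Classes}

\subsection{Finite energy}

\begin{lem}\label{energy}
Let $u$ be a local solution on $\Delta^+$ which is $\calc^2$ in the open
half-disc. Then, after rescaling, $u\in L^{1,2}(\Delta^+)$.
\end{lem}

\begin{proof}
Write $u=f+ig$ with $\rr^n$-valued $f$ and $g$, and rescale so that
$|A(u)|\le1/2$. From $Du=(f_y+g_x)+i(g_y-f_x)$ we get
\[
|df|\le|dg|+|Du|\le|dg|+\tfrac12|du|,\qquad\text{hence}\qquad |du|\le4|dg| .
\]
Differentiating $u_y=J(u)u_x$ and $u_x=-J(u)u_y$, we find for the Laplacian
\[
\nabla^2u=(J(u))_y\,u_x-(J(u))_x\,u_y .
\]
Thus $|\nabla^2u|\le C|du|^2$, where $C$ depends only on $J$. Rescale again so
that $|g|\le1/(32C)$. Then in $\Delta^+$
\begin{equation}\label{subh}
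\nabla^2|g|^2=2|dg|^2+2\langle g,\nabla^2g\rangle\ge\tfrac1{16}|du|^2 .
\end{equation}

Let $\rho=|g|^2$ on $\Delta^+$ and $\rho=0$ on the rest of $\Delta$. This
function is continuous, because $g=0$ on $[-1,1]$. It satisfies the sub-mean
value inequality on small circles about every point: in $\Delta^+$ by
\eqref{subh}, and elsewhere because $\rho\ge0$ vanishes at the center. So $\rho$
is subharmonic in $\Delta$, and $\nabla^2\rho$ is a positive measure, finite on
compact subsets of $\Delta$. By \eqref{subh}, $du\in L^2(\frac12\Delta^+)$.
\end{proof}

\subsection{Higher integrability}

\begin{lem}\label{L4}
Let $u\in L^{1,q}(\Omega)$, $q>1$, be a local solution. Then, after rescaling,
$u\in L^{1,4}(\Omega)$.
\end{lem}

\begin{proof}
We may assume $q<4$. Rescale so that the operator $Sh=A(u)(Th)_x$ has norm less
than $1$ both on $L^q(\Omega)$ and on $L^4(\Omega)$. Put $h=D(\chi u)\in L^q$.
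Proposition \ref{T} gives $\chi u=Th$, and so by \eqref{CR}
\[
h-Sh=(\chi u)_y-J(u)(\chi u)_x=\chi_yu-\chi_xJ(u)u=:b .
\]
Hence $h=\sum_{k\ge0}S^kb$ in $L^q$. Since $b$ is bounded, the series converges
in $L^4$ as well. Therefore $\chi u=Th\in L^{1,4}(\Omega)$.
\end{proof}

\section{Analyticity Along the Boundary}

Put $I=[0,\frac12]$ if $\Omega=\Delta^+$, and $I=[-\frac12,\frac12]$ if
$\Omega=\Delta$.

\begin{lem}\label{slide}
Let $u\in L^{1,4}(\Omega)$ be a local solution. Then, after rescaling, there are
$r>0$ and continuous maps $c_k:I\to\rr^{2n}$ such that
$\sum_k\norm{c_k}_{L^\infty}r^k<\infty$ and
\begin{equation}\label{series}
u(t,y)=\sum_{k\ge0}c_k(y)\,t^k\qquad\text{for } -r\le t\le r,\quad y\in I .
\end{equation}
\end{lem}

\begin{proof}
For small real $t$ the map $\varphi^t(x,y)=(x+t\chi(x,y),y)$ is a diffeomorphism
of $\overline\Omega$. It preserves each horizontal chord and is the identity
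near $\partial\Delta$. Put $u^t=u\circ\varphi^t$. Then $u^t-u$ is admissible and
vanishes near $\partial\Delta$, so Proposition \ref{T} gives
\begin{equation}\label{ut}
u^t=u+Th^t,\qquad\text{where } h^t=D(u^t-u).
\end{equation}
Moreover $h^t\to0$ in $L^4$ as $t\to0$. Indeed, the operators
$v\mapsto v\circ\varphi^t$ are uniformly bounded on $L^{1,4}(\Omega)$, and they
converge to the identity on the dense subspace $\calc^\infty(\overline\Omega)$.

By the chain rule and \eqref{CR},
\[
u^t_x=(1+t\chi_x)\,(u_x\circ\varphi^t),\qquad
u^t_y=\big(J(u^t)+t\chi_y\big)(u_x\circ\varphi^t).
\]
Consequently $F(t,u^t)=0$, where
\[
F(t,v)=(1+t\chi_x)\,v_y-\big(J(v)+t\chi_y\big)v_x .
\]

Consider $G(t,h)=F(t,u+Th)$ near the origin of $\rr\times L^4(\Omega)$. It is a
real analytic map into $L^4(\Omega)$. In fact $T$ is bounded into
$L^{1,4}\subset\calc^0$, the map $v\mapsto J(v)$ is given by a convergent power
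series over the Banach algebra $\calc^0(\overline\Omega)$, and multiplication
$\calc^0\times L^4\to L^4$ is bounded and bilinear. We have $G(0,0)=0$ and,
since $DTh=h$,
\[
\partial_hG(0,0)\,h=h-A(u)(Th)_x-\big(dJ(u)[Th]\big)u_x .
\]
The $L^4$ norm of the last two terms is at most
$C\big(\norm{A(u)}_{L^\infty}+\norm{du}_{L^4}\big)\norm{h}_{L^4}$, where $C$
depends only on $J$ and $T$. So $\partial_hG(0,0)$ is invertible, provided $u$
was suitably rescaled at the outset.

Since $G(t,h^t)=0$ and $h^t\to0$, theorem (IF) shows that
$h^t=\sum_{k\ge1}h_kt^k$ for $|t|\le r$, where $0<r<1/2$ and
$\sum\norm{h_k}_{L^4}r^k<\infty$. By \eqref{ut},
\[
u^t=u+\sum_{k\ge1}(Th_k)\,t^k,\qquad
\sum_{k\ge1}\norm{Th_k}_{L^\infty}r^k<\infty .
\]
Evaluate this at a point $(0,y)$ with $y\in I$. There $\chi=1$, so
$u^t(0,y)=u(t,y)$, and \eqref{series} follows.
\end{proof}

\section{Reflection Principle}

\subsection{Local extension}

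\begin{lem}\label{ext}
A local solution of the form \eqref{series} coincides, near $0$ in
$\overline\Omega$, with a real analytic $J$-holomorphic map defined on a full
neighborhood of $0$ in $\cc$.
\end{lem}

\begin{proof}
For complex $t$ the series \eqref{series} defines a continuous map $U(t,y)$ with
values in $\cc^{2n}$, holomorphic in $t$. Let $V$ be given by (CK) with
$\gamma(t)=U(t,0)$. For real $t$ and $y$ it is a real analytic solution of
\eqref{CR} with values in $\rr^{2n}$. It remains to show that $w=U-V$ vanishes
near the origin.

Decrease $r<1$ so that for $|t|\le r$, $y\in I$, $|y|\le r$ the maps $U$ and $V$
take values in $P$, and $U_t$, $V_t$ are continuous. On this set
\[
U(t,y)=U(t,0)+\int_0^y\big(J(U)U_t\big)(t,\eta)\,d\eta .
\]
Indeed, for almost every real $t$ this is \eqref{CR} integrated along a vertical
line, and both sides are holomorphic in $t$. The same identity holds for $V$.
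Since
\[
J(U)U_t-J(V)V_t=J(U)w_t+\big(J(U)-J(V)\big)V_t ,
\]
there is a constant $C\ge1$ such that
\begin{equation}\label{w}
|w(t,y)|\le C\,\Big|\int_0^y\big(|w_t|+|w|\big)(t,\eta)\,d\eta\Big| .
\end{equation}

Put $\delta(t,y)=r-|t|-10C|y|$, and let $N<\infty$ be the supremum of
$\delta|w|$ over $\Gamma=\{(t,y)\in\cc\times I:\delta>0\}$. Fix a point of
$\Gamma$. On the disc of radius $\delta/2$ about $t$ we have
$|w(\cdot,y)|\le2N/\delta$, so Cauchy's inequality gives
$|w_t|\le4N/\delta^2$. Also $|w|\le N/\delta\le N/\delta^2$. Inserting these
bounds in \eqref{w}, we obtain on $\Gamma$
\[
|w(t,y)|\le5CN\int_0^{|y|}\frac{d\eta}{(r-|t|-10C\eta)^2}
\le\frac{N}{2\,\delta(t,y)} .
\]
Thus $N\le N/2$, and $w=0$ on $\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Near a point of $\Delta$, after an affine change of $\zeta$ and in a chart as in
\S 2, the map $u$ is a local solution of class $L^{1,q}$ on $\Omega=\Delta$. By
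Lemmas \ref{L4}, \ref{slide} and \ref{ext}, $u$ is real analytic in $\Delta$.

Now let $p\in\beta$. Map $\Delta$ onto the upper half-plane by a M\"obius
transformation sending $p$ to $0$, and take the chart of \S 2 at $u(p)\in W$.
After a dilation $u$ becomes a local solution on $\Delta^+$, smooth in the open
half-disc. Apply Lemmas \ref{energy}, \ref{L4}, \ref{slide} and \ref{ext} in this
order and return to the original variable. We get an open disc $B_p$ centered at
$p$ and a real analytic $J$-holomorphic map $V_p:B_p\to X$ equal to $u$ on
$B_p\cap\Delta$.

If $B_p\cap B_{p'}$ is non-empty, it is convex and meets the chord $[p,p']$,
hence meets $\Delta$. So $V_p=V_{p'}$ on it by the identity theorem. The maps
$u$ and $V_p$ therefore define one real analytic $J$-holomorphic map on
$\Delta\cup\bigcup_{p\in\beta}B_p$. By continuity it agrees with $u$ on $\beta$.
\qed

\section{Open Questions}

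The argument leaves two points untouched.

\smallskip\noindent
\textbf{1.} Lemma \ref{L4} needs $q>1$, because (CG) fails for $p=1$. Is every
continuous $L^{1,1}_{loc}$ solution of \eqref{CR} smooth in the interior?

\smallskip\noindent
\textbf{2.} Sliding requires a parametrization which is continuous up to the
boundary. Has it a substitute for unparametrized $J$-complex curves in
$X\setminus W$? The reflection of such curves is asked for in \cite[\S 7]{IS}.

\end{document}
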